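\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\sf M}}
\newcommand{\Mb}{\overline{\sf M}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Sc}{{\rm Scal}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cd}{\partial}
\newcommand{\ddb}{{\rm i}\partial\bar\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\oS}{\omega_\Sigma}

\begin{document}

\title{Volume, curvature and completion of the spaces of BPS vortices and antivortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
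\maketitle

\begin{abstract}
BPS configurations of $k_+$ vortices and $k_-$ antivortices in the gauged $\PP^1$ model on a compact Riemann surface $\Sigma$ are parametrised by the complement $\M$ of a divisor $D$ in $\Sym^{k_+}(\Sigma)\times\Sym^{k_-}(\Sigma)$. For a single pair on a round sphere, Rom\~ao and Speight computed the volume of the $L^2$ metric on $\M$ and showed that this metric is incomplete. They conjectured formulae for the volume and the total scalar curvature in general.

Both parts of their conjecture are proved here, the second with a correction to the printed formula. The genus and metric of $\Sigma$ are arbitrary, as are the charges and the moment map, subject to the strict Bradlow bounds. The K\"ahler form is shown to extend over $D$ with H\"older continuous potentials, and the bisectional curvature to have a lower bound which diverges only logarithmically at $D$. The latter implies that the scalar curvature is absolutely integrable. The metric is also determined up to bounded factors along all of $D$, and its completion is shown to be homeomorphic to $\Sym^{k_+}(\Sigma)\times\Sym^{k_-}(\Sigma)$.
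\end{abstract}

\section{Introduction}

The gauged $\PP^1$ model of Schroers \cite{Sch} couples a ${\rm U}(1)$ connexion $A$ on an oriented Riemannian surface $\Sigma$ to a Higgs field ${\bf u}$ with values in the unit sphere, on which ${\rm U}(1)$ acts by rotation about the third axis. Its energy
$$
{\sf E}=\frac12\int_\Sigma\left(|F_A|^2+|\dd^A{\bf u}|^2+(u_3-\tau)^2\right)
$$
is minimised by solutions of the vortex equations $\bar\cd^A{\bf u}=0$, $*F_A=u_3-\tau$. The points where $u_3=1$ are called vortex cores, and those where $u_3=-1$ antivortex cores. Let $k_+$ and $k_-$ be their numbers, counted with multiplicity, and let $n:=k_++k_-\geq1$. Throughout this paper $\Sigma$ is compact and connected, of genus $g$ and area $V$, and the strict Bradlow bounds
\begin{equation}\label{Bradlow}
J_\pm:=2\pi(1\mp\tau)V\mp4\pi^2(k_+-k_-)>0
\end{equation}
are assumed. Then each pair of disjoint effective divisors of degrees $k_\pm$ is the set of cores of exactly one solution up to gauge equivalence; see \cite[Theorem 2.1]{RS}, and also \cite{SSY,Gar}. The moduli space is therefore
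$$
\M=\Mb\setminus D,\qquad \Mb:=\Sym^{k_+}(\Sigma)\times\Sym^{k_-}(\Sigma),
$$
where $D$ consists of the pairs with a common point. The kinetic energy of the fields equips $\M$ with a K\"ahler metric $g_{L^2}$.

When a vortex moduli space is compact, its volume and total scalar curvature can be read off from the K\"ahler class \cite{MN,Per,Bap}. Here $\M$ is noncompact unless $k_+k_-=0$, and the behaviour of the metric at $D$ has to be understood first. Rom\~ao and Speight \cite[Theorems 5.2 and 5.13]{RS} treated the case where $k_+=k_-=1$, $\tau=0$ and $\Sigma$ is a round sphere. They proved that $\M$ then has volume $(2\pi V)^2$ and is incomplete. From a formal limit of gauged linear sigma models they also predicted the volume and total scalar curvature in higher charge and genus \cite[Conjecture 6.6]{RS}; Ohta and Sakai \cite{OS} later studied such limits by path integral localization. The strongest rigorous results we know of are those of Garc\'\i a Lara \cite[Chapter 4]{Gar}. He proved incompleteness of the space of vortex-antivortex pairs on a compact surface, and computed volumes for general $\tau$ on round spheres and flat tori, using the symmetries of these surfaces. The analogous volume problem for ungauged maps, raised by Baptista \cite{Bap}, was studied by Liu \cite{Liu} through the strong coupling limit.

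We shall prove the conjecture assuming only (\ref{Bradlow}). Regard $J_\pm$ as independent variables, and put
$$
\Pi:=\frac{J_+^{k_+}J_-^{k_-}}{k_+!\,k_-!},\qquad \cd_\pm:=\frac{\cd}{\cd J_\pm},\qquad \mathcal{P}:=1+4\pi^2(\cd_++\cd_-).
$$
Our formulae are
\begin{align}
\Vol(\M)&=\mathcal{P}^g\,\Pi,\label{vol}\\
\int_\M\Sc&=4\pi\Big[\sum_\pm(k_\pm-g+1)\cd_\pm\mathcal{P}^g-g\,(\cd_++\cd_-+8\pi^2\cd_+\cd_-)\mathcal{P}^{g-1}\Big]\Pi,\label{scal}
\end{align}
and the integral in (\ref{scal}) converges absolutely. We also prove that the metric completion of $\M$ is $\Mb$. Thus $\M$ always has finite diameter, and is incomplete whenever both species are present.

The argument uses neither symmetry nor a linear model. The minimum of the action for Taubes' equation is a K\"ahler potential, up to a form that is smooth on $\Mb$. For the Abelian Higgs model this idea is due to Chen and Manton \cite{CM}, and our smooth form is a fibre integral like those in \cite{Per,Bap}. The new observation is that this potential stays continuous when vortices and antivortices annihilate, so that the theory of Bedford and Taylor \cite{BT} applies and gives (\ref{vol}). For (\ref{scal}) we need a lower bound on curvature as well. We adapt the mechanism behind Berndtsson's positivity theorem for direct images \cite{Ber}. The line bundle involved is not positive in our case, and the main work is to control the resulting errors while the Higgs field bubbles.

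The paper is organised as follows. Section~\ref{sec:model} fixes notation and gives a uniform bound for Taubes' equation. Section~\ref{sec:boundary} compares $g_{L^2}$ with an explicit integral near any point of $D$. In Section~\ref{sec:global} we construct the potential and deduce the volume (Theorem~\ref{thm:vol}) and the completion (Theorem~\ref{thm:completion}). Section~\ref{sec:curv} contains the curvature bound (Theorem~\ref{thm:bisec}) and the total scalar curvature (Theorem~\ref{thm:scal}). The conjectures of \cite{RS} about the Euclidean plane are not addressed.

\section{The gauged $\PP^1$ model}\label{sec:model}

In a holomorphic coordinate $z$ the metric of $\Sigma$ is $\Omega|\dd z|^2$, its area form is $\oS=\Omega\,\dd^2z$, and $\Delta=4\Omega^{-1}\cd_z\cd_{\bar z}$. Coordinate subscripts on functions denote derivatives. We fix a smooth K\"ahler form $\hat\omega$ on $\Mb$, and write $|\xi|$ for the corresponding norm on $(1,0)$ vectors. The letters $c,C$ stand for positive constants which may change at each occurrence but do not depend on the point of $\M$. We write $a\asymp b$ if $cb\leq a\leq Cb$.

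\subsection{Taubes' equation}

For the solution with cores $x=(x_+,x_-)\in\M$, define
$$
h:=\log\frac{1-u_3}{1+u_3},\qquad T:=\tanh\frac h2,\qquad \rho:=\frac{1+T}{2},\qquad w:=1-T^2 .
$$
The vortex equations reduce to Taubes' equation
\begin{equation}\label{Taubes}
\Delta h=2(T+\tau)+4\pi(\delta_{x_+}-\delta_{x_-}).
\end{equation}
We regularise it over all of $\Mb$ at once. Let $\mathcal{D}_\pm\subset\Mb\times\Sigma$ be the universal divisors, and $s_\pm$ the canonical sections of $\mathcal{O}(\mathcal{D}_\pm)$. Give these bundles smooth Hermitian metrics whose curvature on each fibre $\{x\}\times\Sigma$ is a constant multiple of $\oS$. (Any smooth metric can be so adjusted by solving Poisson's equation on the fibres.) The functions $m_\pm:=\log|s_\pm|^2$ then satisfy
\begin{equation}\label{mpm}
\Delta m_\pm=4\pi(\delta_{x_\pm}-k_\pm/V).
\end{equation}
Put $m:=m_+-m_-$ and $h=:m+v$. Equation (\ref{Taubes}) becomes
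\begin{equation}\label{veq}
\Delta v=4(\rho-\lambda),\qquad \rho=\frac{|s_+|^2e^v}{|s_+|^2e^v+|s_-|^2},\qquad\lambda:=\frac{J_+}{4\pi V}.
\end{equation}
Since $J_++J_-=4\pi V$, we have $0<\lambda<1$. The linearisation $\Delta-w$ is invertible, so $v$ is smooth on $\M\times\Sigma$ by the implicit function theorem.

\begin{lemma}\label{lem:v}
$\|v\|_{C^1(\Sigma)}\leq C$. If $x_j\in\M$ converge to $x\in\Mb$, then a subsequence of the corresponding $h_j$ converges in $C^1_{\rm loc}$ away from the support of $x_++x_-$. The limit solves Taubes' equation for the pair obtained from $x$ by cancelling common points.
\end{lemma}

\begin{proof}
As $|\Delta v|\leq4$, the difference between $v$ and its mean is bounded in $C^{1,1/2}$. Suppose that the means tend to $+\infty$ or $-\infty$ along a sequence, which we may take to converge in $\Mb$. The functions $m$ have a finite limit off a finite subset of $\Sigma$, so $\rho$ tends almost everywhere to $1$ or $0$ respectively. This contradicts $\int\rho\,\oS=\lambda V$. Hence $v$ is bounded in $C^{1,1/2}$, and a subsequence converges in $C^1$. By dominated convergence the limit solves (\ref{veq}) weakly. After the common zeros of $s_\pm$ are cancelled, $\rho$ is a smooth function of position and of $v$, so the limit is smooth. Adding $m$ gives (\ref{Taubes}).
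\end{proof}

Given $x^0\in\Mb$, choose disjoint closed coordinate disks $\{|z|\leq4\}$ centred at the points in the support of $x^0_++x^0_-$. The {\em standard chart} about $x^0$ consists of those $x$ for which $x_\pm$ has the same degree as $x^0_\pm$ in each of the disks $\{|z|<\frac12\}$. In each disk, $x_+$ and $x_-$ are the zeros of monic polynomials $P$ and $Q$, possibly of degree $0$, whose coefficients serve as coordinates on $\Mb$. A $(1,0)$ vector $\xi$ is given by polynomials $\dot P,\dot Q$ of lower degrees than $P,Q$, one pair for each disk, and the norm of their coefficients is comparable to $|\xi|$. We suppress the index labelling the disks, and write
$$
N:=|P|^2+|Q|^2,\qquad W:=\dot PQ-P\dot Q,\qquad W_0:=P_zQ-PQ_z .
$$
Finitely many standard charts cover $\Mb$, so it is enough to prove uniform estimates in one of them. On each disk, $h=\log|P/Q|^2+\tilde v$ with $\tilde v$ smooth, and $\|\tilde v\|_{C^1}\leq C$ by Lemma~\ref{lem:v}. Therefore
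\begin{equation}\label{w}
w=\frac{4e^{\tilde v}|PQ|^2}{(|P|^2e^{\tilde v}+|Q|^2)^2}\asymp\frac{|PQ|^2}{N^2}\ \text{ on each disk},
\end{equation}
while $w\asymp1$ outside the disks $\{|z|<1\}$.

\subsection{The $L^2$ metric}

Let $\xi$ be a $(1,0)$ vector at $x\in\M$, and let $h_\xi$ be the derivative of $h$ along $\xi$. On each disk, $h_\xi$ differs by a smooth function from $\dot P/P-\dot Q/Q=W/PQ$. We say that a function $\eta$ {\em represents} $\xi$ if $\eta-h_\xi$ is smooth on $\Sigma$. For such a function, $\eta_{\bar z}$ will mean the smooth extension over the cores of the derivative computed away from them. Mixed second derivatives of $h$ and $m_\pm$ are understood in the same way. With $a_\xi:=(h_\xi)_{\bar z}$, differentiation of (\ref{Taubes}) gives
\begin{equation}\label{lin}
4\,\cd_za_\xi=\Omega\,w\,h_\xi .
\end{equation}
This holds on all of $\Sigma$, because both sides are smooth.

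The squared $L^2$ length of the real vector $\xi+\bar\xi$ is
\begin{equation}\label{H}
H(\xi)=\mathcal{E}(h_\xi),\qquad\text{where}\quad \mathcal{E}(\eta):=\int_\Sigma\left(4|\eta_{\bar z}|^2+\Omega\,w|\eta|^2\right)\dd^2z .
\end{equation}
This is derived in \cite[Section 3]{RS} for $\tau=0$ and simple cores, and the derivation applies in general, as we recall. Let $u$ be the stereographic coordinate of $\bf u$, so that $h=\log|u|^2$. Vary the solution along $\xi+\bar\xi$, orthogonally to the gauge orbit, and put $\eta=\dot u/u$. The first vortex equation gives $\dot A_{\bar z}=-\ii\eta_{\bar z}$, so the variation has squared norm $\mathcal{E}(\eta)$. It also shows that $u$ is $P/Q$ times a smooth nonvanishing function, so $\eta$ represents $\xi$. Away from the cores, $\Delta-w$ annihilates ${\rm Re}\,\eta$ by (\ref{Taubes}) and ${\rm Im}\,\eta$ by the orthogonality condition. Hence it annihilates the smooth function $\eta-h_\xi$, which must vanish.

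We denote the K\"ahler form of $g_{L^2}$ by $\omega$. Its restriction to a holomorphic curve with parameter $t$ is $\frac\ii2H(\cd_t)\,\dd t\wedge\dd\bar t$.

\begin{lemma}\label{lem:min}
If $\eta$ represents $\xi$, then $H(\xi)\leq\mathcal{E}(\eta)$.
\end{lemma}

\begin{proof}
For smooth $r$, (\ref{lin}) and integration by parts give $\mathcal{E}(h_\xi+r)=\mathcal{E}(h_\xi)+\mathcal{E}(r)$.
\end{proof}

Fix a smooth nonincreasing function $\chi$ on the real line, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. In a standard chart, $\xi$ is represented by
$$
\eta^0_\xi:=\sum_{\rm disks}\chi(|z|)\,\frac{W}{PQ}.
$$

\section{$L^2$ geometry near the boundary divisor}\label{sec:boundary}

Let $s_D$ be the canonical section of $\mathcal{O}(D)$, and choose a smooth Hermitian metric on this bundle such that
$$
L:=-\log|s_D|^2\geq1 .
$$
(If $D$ is empty, take $L=1$.) In a standard chart, $D$ is cut out by the product of the resultants of the pairs $P,Q$. Let $D'\subset D$ be the set of pairs with more than one common point, or with a common point that is multiple in one of the two divisors. It is an analytic subset of codimension at least two in $\Mb$. The chart about a point of $D\setminus D'$ has just one disk containing both species. There $P=z-z_+$ and $Q=z-z_-$, and we put $\eps:=(z_+-z_-)/2$.

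The aim of this section is the following comparison.

\begin{theorem}\label{thm:model}
In each standard chart,
$$
H(\xi)\asymp H_0(\xi):=\sum_{\rm disks}\int_{|z|<2}\frac{|\dot PQ-P\dot Q|^2}{(|P|^2+|Q|^2)^2}\,\dd^2z .
$$
On all of $\M$ one has
\begin{equation}\label{crude}
c|\xi|^2\leq H(\xi)\leq Ce^L|\xi|^2,
\end{equation}
and in the chart about a point of $D\setminus D'$,
\begin{equation}\label{generic}
H(\xi)\asymp|\xi|^2+|\dot\eps|^2\log\frac1{|\eps|}.
\end{equation}
\end{theorem}

We first bound $H_0$ from below, by a division argument of the kind used by H\"ormander \cite{Hor}. For $x\in\M$, the $\CC^2$-valued function $\gamma:=(\bar P,\bar Q)/N$ is smooth, and
\begin{equation}\label{gamma}
|\gamma|=N^{-1/2},\qquad\gamma_{\bar z}=(Q,-P)\,\overline{W_0}/N^2 .
\end{equation}

\begin{lemma}\label{lem:lower}
$|\xi|^2\leq CH_0(\xi)$.
\end{lemma}

\begin{proof}
On a given disk let $S:=\dot P\gamma_1+\dot Q\gamma_2$. Then
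$$
\frac{\dot P}{P}=S+\frac{\bar Q}{P}\,\frac WN,\qquad S_{\bar z}=\frac{W\overline{W_0}}{N^2}.
$$
The integral of $|W_0|^2/N^2$ over $\CC$ is $\pi$ times the degree of the rational map $P/Q$. By the Cauchy--Schwarz inequality, the $L^1$ norm of $S_{\bar z}$ on $\{|z|<2\}$ is thus at most $CH_0(\xi)^{1/2}$. Expand $\dot P/P=\sum_{l\geq0}c_lz^{-l-1}$ at infinity. For $1<R<2$, Stokes's theorem gives
$$
2\pi\ii\,c_l=2\ii\int_{|z|<R}z^lS_{\bar z}\,\dd^2z+\oint_{|z|=R}z^l\,\frac{\bar Q}{P}\,\frac WN\,\dd z .
$$
The ratio $\bar Q/P$ is bounded on these circles. Averaging over $R$, we find $|c_l|\leq CH_0(\xi)^{1/2}$ for $l<\deg P$. This bounds $\dot P$, which is the polynomial part of $P\sum_{l<\deg P}c_lz^{-l-1}$. Exchanging $P$ and $Q$ bounds $\dot Q$.
\end{proof}

\begin{lemma}\label{lem:remainder}
On each disk $\{|z|<2\}$ one has $|h_\xi-W/PQ|\leq CH(\xi)^{1/2}$. Outside these disks, $|h_\xi|\leq CH(\xi)^{1/2}$.
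\end{lemma}

\begin{proof}
Let $H(\xi)=1$. Outside the disks $\{|z|\leq1\}$ we have $w\asymp1$, so $h_\xi$ is bounded in $L^2$ there. It solves $\Delta h_\xi=wh_\xi$, and interior estimates give the second claim. By (\ref{lin}) and (\ref{H}), both $a_\xi$ and $\cd_za_\xi$ are bounded in $L^2$. So $a_\xi$ is bounded in $W^{1,2}$, and hence in $L^4$. For $|z|<2$ and $3<R<4$, the Cauchy--Pompeiu formula for $r:=h_\xi-W/PQ$ reads
$$
r(z)=\frac1{2\pi\ii}\oint_{|y|=R}\frac{h_\xi(y)}{y-z}\,\dd y-\frac1\pi\int_{|y|<R}\frac{a_\xi(y)}{y-z}\,\dd^2y .
$$
The term $W/PQ$ does not contribute to the contour integral, since it is holomorphic outside the contour and vanishes at infinity. Now average over $R$ and apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By Lemma~\ref{lem:min}, (\ref{w}) and Lemma~\ref{lem:lower},
$$
H(\xi)\leq\mathcal{E}(\eta^0_\xi)\leq C(|\xi|^2+H_0(\xi))\leq CH_0(\xi).
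$$
Conversely, (\ref{w}) and Lemma~\ref{lem:remainder} give $|W|^2/N^2\leq C(w|h_\xi|^2+H(\xi))$ on $\{|z|<2\}$, so $H_0\leq CH$.

The resultant of $P$ and $Q$ has the form $A_1P+A_2Q$, for polynomials $A_i$ with bounded coefficients. All the resultants are bounded, so $N\geq ce^{-L}$ on each disk. Hence
\begin{equation}\label{WN}
|W|^2/N^2\leq C|\xi|^2/N\leq Ce^L|\xi|^2 .
\end{equation}
Together with Lemma~\ref{lem:lower}, this proves (\ref{crude}).

For (\ref{generic}), a disk with $Q=1$ contributes to $H_0$ a quantity comparable to the squared norm of $\dot P$, and similarly if $P=1$. On the remaining disk put $Z:=(z_++z_-)/2$ and $y:=z-Z$. The integrand is $|\eps\dot Z+\dot\eps y|^2/(|y|^2+|\eps|^2)^2$, and the domain lies between $\{|y|<1\}$ and $\{|y|<3\}$. On either of these disks the cross term integrates to zero, and the rest is comparable to $|\dot Z|^2+|\dot\eps|^2\log(1/|\eps|)$.
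\end{proof}

\begin{corollary}\label{cor:sup}
$w|h_\xi|^2\leq Ce^LH(\xi)$ everywhere on $\Sigma$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:remainder} with (\ref{w}), (\ref{WN}) and the lower bound in (\ref{crude}).
\end{proof}

The logarithmic growth in (\ref{generic}) is the rate predicted for the plane in \cite[Section 4.2]{RS}. It shows that, when $D\neq\emptyset$, $g_{L^2}$ is not a uniform limit of metrics that are smooth on $\Mb$. So the convergence proposed in \cite[Conjecture 6.3]{RS}, which motivated the integral formulae, can at best be locally uniform on $\M$.

\section{Global $L^2$ geometry of the moduli spaces}\label{sec:global}

We need two sets of standard facts. The first concerns the cohomology of symmetric products; see \cite{Mac} and \cite[Chapter VIII, \S2]{ACGH}. Let $\beta\in H^2(\Sigma;\ZZ)$ be the class of a point, and $\alpha_1,\ldots,\alpha_{2g}$ a symplectic basis of $H^1(\Sigma;\ZZ)$, with $\alpha_i\alpha_{i+g}=\beta$. They induce classes $\eta_\pm$ and $e_i^\pm$, of degrees two and one, on $\Sym^{k_\pm}(\Sigma)$. Put $\sigma_i^\pm:=e_i^\pm e^\pm_{i+g}$. Then
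\begin{align}
[\mathcal{D}_\pm]&=\eta_\pm+k_\pm\beta+\sum_{i=1}^g(e^\pm_{i+g}\alpha_i-e_i^\pm\alpha_{i+g}),\label{univ}\\
c_1(\Mb)&=\sum_\pm\Big((k_\pm-g+1)\eta_\pm-\sum_{i=1}^g\sigma_i^\pm\Big).\label{c1}
\end{align}
On either factor, a monomial containing exactly one member of some pair $e_i^\pm,e^\pm_{i+g}$ has integral zero, while $\eta_\pm^{k_\pm-j}\sigma^\pm_{i_1}\cdots\sigma^\pm_{i_j}$ has integral one if the indices are distinct and $j\leq k_\pm$. Thus, for any distinct indices,
\begin{equation}\label{inter}
\int_{\Sym^{k_\pm}(\Sigma)}\exp(J_\pm\eta_\pm)\,\sigma^\pm_{i_1}\cdots\sigma^\pm_{i_j}=\cd_\pm^j\,\frac{J_\pm^{k_\pm}}{k_\pm!}.
\end{equation}

The second set comes from pluripotential theory; see \cite{BT} and \cite[Chapter III, \S3]{Dem}.

\begin{proposition}\label{prop:BT}
Let $\varpi$ be a closed positive $(1,1)$-current with continuous local potentials on a compact connected K\"ahler manifold $(Y,\omega_Y)$ of dimension $d$, and let $\mathcal{S}$ be a closed positive current.
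\begin{itemize}
\item[{\rm(i)}] There are locally defined closed positive products $\varpi^j\wedge\mathcal{S}$, of class $[\varpi]^j[\mathcal{S}]$, which agree with the usual ones where $\varpi$ is smooth. They are weakly continuous under weak convergence of $\mathcal{S}$ and locally uniform convergence of the plurisubharmonic potentials of $\varpi$.
\item[{\rm(ii)}] The measures $\varpi^j\wedge\omega_Y^{d-j}$ give no mass to proper analytic subsets, and every quasi-plurisubharmonic function is integrable with respect to them.
\end{itemize}
\end{proposition}

\subsection{A continuous K\"ahler potential}

Set $k:=\max\{k_+,k_-\}$ and $e_i:=e_i^+-e_i^-$.

\begin{theorem}\label{thm:pot}
There are a smooth closed $(1,1)$-form $\omega_0$ on $\Mb$ and a function $\Phi\in C^{0,1/k}(\Mb)$, smooth on $\M$, such that $\omega=\omega_0+\frac12\ddb\Phi$ on $\M$. The right-hand side is a positive current on $\Mb$, with class
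\begin{equation}\label{class}
[\omega_0]=J_+\eta_++J_-\eta_-+4\pi^2\sum_{i=1}^ge_ie_{i+g}.
\end{equation}
\end{theorem}

\begin{proof}
Equation (\ref{veq}) is the Euler--Lagrange equation of the convex functional
$$
\mathcal{F}_x(v):=\int_\Sigma\Big(\frac12|\dd v|^2+4G-4\lambda v\Big)\oS,\qquad G:=\log\left(e^{m_++v}+e^{m_-}\right).
$$
For $x\in\M$ let $\Phi(x):=\min\mathcal{F}_x$. The minimum is attained at the solution of (\ref{veq}), so $\Phi$ is smooth on $\M$.

We first prove H\"older continuity. At fixed $v$, the function $G$ is $1$-Lipschitz in each of $m_\pm$. Hence
$$
|\Phi(x)-\Phi(x')|\leq4\sum_\pm\|m_\pm(x,\cdot)-m_\pm(x',\cdot)\|_{L^1(\Sigma)}.
$$
In a standard chart, $m_+-\log|P|^2$ and $m_--\log|Q|^2$ are smooth on the disks, also for $x\in D$, and $m_\pm$ are smooth elsewhere. The map $a\mapsto\log|z-a|$ is Lipschitz into $L^1$ of a disk, since $1/|z|$ is locally integrable. Finally, the unordered roots of a monic polynomial of degree at most $k$ are locally $1/k$-H\"older functions of its coefficients. So $\Phi$ extends to an element of $C^{0,1/k}(\Mb)$.

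Next we compute $\Phi_{t\bar t}$ along a holomorphic curve in $\M$. From $G=m_-+\log(1+e^h)$ we get
$$
G_{t\bar t}=\rho\,m_{+,t\bar t}+(1-\rho)\,m_{-,t\bar t}+\rho\,v_{t\bar t}+\tfrac14w|h_t|^2 .
$$
The terms of $\Phi_{t\bar t}$ containing $v_{t\bar t}$ cancel by (\ref{veq}). By (\ref{mpm}), the smooth functions $m_{\pm,t\bar t}$ are harmonic on $\Sigma$, hence constant. Also $\int\rho\,\oS=\lambda V$ and $\int|\dd v_t|^2\oS=4\int|v_{t\bar z}|^2\dd^2z$. Therefore
$$
\Phi_{t\bar t}=\int_\Sigma\left(4|v_{t\bar z}|^2+\Omega w|h_t|^2\right)\dd^2z+4V\left(\lambda m_{+,t\bar t}+(1-\lambda)m_{-,t\bar t}\right).
$$
Equation (\ref{mpm}) also gives $\cd_zm_{t\bar z}=0$, so the two summands of $h_{t\bar z}=m_{t\bar z}+v_{t\bar z}$ are $L^2$ orthogonal. Comparing with (\ref{H}),
\begin{equation}\label{HPhi}
H(\cd_t)=\Phi_{t\bar t}-4V\left(\lambda m_{+,t\bar t}+(1-\lambda)m_{-,t\bar t}\right)+4\int_\Sigma|m_{t\bar z}|^2\dd^2z .
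\end{equation}

The forms $\Gamma_\pm:=-\ddb m_\pm$, defined off $\mathcal{D}_\pm$, extend to smooth closed forms on $\Mb\times\Sigma$ of class $2\pi[\mathcal{D}_\pm]$. The combination
$$
\Gamma:=\Gamma_+-\Gamma_--2\pi(k_+-k_-)V^{-1}\oS
$$
vanishes on the fibres $\{x\}\times\Sigma$. Over our curve, it follows that $\Gamma\wedge\Gamma=-4\ii|m_{t\bar z}|^2\,\dd t\wedge\dd\bar t\wedge\dd^2z$. Thus (\ref{HPhi}) says that $\omega=\omega_0+\frac12\ddb\Phi$, where $\omega_0$ is the fibre integral
$$
\omega_0:=\int_\Sigma\Big(2\left(\lambda\Gamma_++(1-\lambda)\Gamma_-\right)\wedge\oS-\frac12\Gamma\wedge\Gamma\Big).
$$
This form is smooth and closed on $\Mb$. By (\ref{univ}), its first term has class $J_+\eta_++J_-\eta_-$. The coefficient of $\beta$ in the square of
$$
[\Gamma]/2\pi=\eta_+-\eta_-+\sum_i(e_{i+g}\alpha_i-e_i\alpha_{i+g})
$$
is $-2\sum_ie_ie_{i+g}$, and (\ref{class}) follows. Lastly, the local potentials of $\omega_0+\frac12\ddb\Phi$ are continuous, and plurisubharmonic off the analytic set $D$. They are therefore plurisubharmonic everywhere \cite[Chapter I, \S5]{Dem}.
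\end{proof}

From now on $\omega$ also denotes this current on $\Mb$.

\subsection{The volume of $\M$}

\begin{theorem}\label{thm:vol}
Under the assumption (\ref{Bradlow}), $\Vol(\M)=\mathcal{P}^g\Pi$. Explicitly,
$$
\Vol(\M)=\sum_{\substack{0\leq i\leq k_+,\ 0\leq j\leq k_-\\ i+j\leq g}}\frac{g!\,(4\pi^2)^{i+j}}{i!\,j!\,(g-i-j)!}\;\frac{J_+^{k_+-i}}{(k_+-i)!}\;\frac{J_-^{k_--j}}{(k_--j)!}.
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pot} and Proposition~\ref{prop:BT}, the measure $\omega^n$ has total mass $[\omega_0]^n$ and gives no mass to $D$. Since $(e_ie_{i+g})^2=0$,
\begin{equation}\label{expo}
\Vol(\M)=\int_{\Mb}\exp[\omega_0]=\int_{\Mb}\exp(J_+\eta_++J_-\eta_-)\prod_{i=1}^g(1+4\pi^2e_ie_{i+g}).
\end{equation}
Now $e_ie_{i+g}=\sigma_i^++\sigma_i^--e_i^+e^-_{i+g}-e_i^-e^+_{i+g}$. Each of the last two terms contains exactly one of $e_i^+,e^+_{i+g}$, so contributes nothing. By (\ref{inter}), each factor in the product then acts on $\Pi$ as the operator $\mathcal{P}$.
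\end{proof}

The volume in \cite[Conjecture 6.6]{RS} is obtained from ours by applying the binomial theorem to
$$
\mathcal{P}^g=\left[(1+4\pi^2\cd_+)(1+4\pi^2\cd_-)-16\pi^4\cd_+\cd_-\right]^g .
$$
The partition function of the vortex-antivortex gas in \cite[Section 7]{RS} therefore no longer depends on a conjecture. For a single pair on any surface we get
$$
\Vol(\M)=4\pi^2(1-\tau^2)V^2+16\pi^3gV+16\pi^4g(g-1),
$$
which for a round sphere and $\tau=0$ is Theorem 5.2 of \cite{RS}.

\subsection{The completion of $\M$}

Let $d_{L^2}$ be the distance function of $(\M,g_{L^2})$, and $\hat d$ that of $(\Mb,\hat\omega)$.

\begin{theorem}\label{thm:completion}
On $\M\times\M$ one has $c\,\hat d\leq d_{L^2}\leq C\,\hat d^{\,1/(2k)}$. Consequently the metric completion of $\M$ is homeomorphic to $\Mb$. In particular $\M$ has finite diameter, and it is incomplete if and only if $k_+k_->0$.
\end{theorem}

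The passage from H\"older potentials to H\"older distances is due to Li \cite[Theorem 4.1]{Li}; see \cite{GGZ,Vu} for versions with singularities. We include the short argument.

\begin{proof}
The lower bound follows from (\ref{crude}). Let $B_r\subset\Mb$ be a small coordinate ball centred at $x$. Choose a cutoff $\phi\geq0$ equal to $1$ on $B_r$, supported in $B_{2r}$, with second derivatives $O(r^{-2})$. Then
$$
\int_{B_r}\omega\wedge\hat\omega^{n-1}\leq Cr^{2n}+\frac12\int(\Phi-\Phi(x))\,\ddb\phi\wedge\hat\omega^{n-1}\leq Cr^{2n-2+1/k}.
$$
Fix $x'\in\M$ and $\ell>0$, and let $y:=\min\{d_{L^2}(x',\cdot),\ell\}$. This function is $1$-Lipschitz for $g_{L^2}$, so $|\dd y|^2\hat\omega^n\leq C\omega\wedge\hat\omega^{n-1}$ almost everywhere on $\M$. Almost every real line parallel to a coordinate axis misses $D$, which has real codimension two. Hence $y\in W^{1,2}(\Mb)$, and
$$
\int_{B_r}|\dd y|\,\hat\omega^n\leq Cr^{2n-1+1/(2k)}.
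$$
By Morrey's lemma \cite[Theorem 7.19]{GT}, such a bound on all small balls implies that $y$ is H\"older continuous with exponent $1/(2k)$, with a constant independent of $x'$ and $\ell$. Letting $\ell\to\infty$ gives the upper bound. The two distances thus have the same Cauchy sequences, with the same equivalence relation between them, and $\M$ is dense in $\Mb$.
\end{proof}

\section{Curvature of the moduli spaces}\label{sec:curv}

\subsection{A lower bound on the bisectional curvature}

We normalise the holomorphic bisectional curvature $\mathcal{R}$ as follows. If $x(t)$ is a holomorphic curve with velocity $\xi$ at $t=0$, and $\zeta(t)$ is a holomorphic vector field along it with $\zeta(0)=\zeta$, then at $t=0$
\begin{equation}\label{Rdef}
\cd_t\cd_{\bar t}H(\zeta(t))=H(\nabla_t\zeta)-\mathcal{R}(\xi,\zeta).
\end{equation}
The scalar curvature is a fixed positive multiple of $\sum_{i,j}\mathcal{R}(\xi_i,\xi_j)$, for any $H$-orthonormal basis $\xi_i$. This subsection is devoted to proving

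\begin{theorem}\label{thm:bisec}
$\mathcal{R}(\xi,\zeta)\geq-CL\,H(\xi)H(\zeta)$ on $\M$. In particular, $\Sc\geq-CL$.
\end{theorem}

Let $E:=\mathcal{O}(\mathcal{D}_++\mathcal{D}_-)$ and $s:=s_+s_-$. By (\ref{w}), the rule $|s|^2=w$ defines a smooth Hermitian metric on $E$ over $\M\times\Sigma$. This is the metric used from now on, and we take it to be linear in the first argument. Let $\nabla$ be its Chern connexion, and $e^{-\varphi}$ the squared length of a holomorphic frame. Since $\log w=-2\log\cosh(h/2)$, in any holomorphic coordinates on $\M\times\Sigma$ we have, away from the cores,
\begin{equation}\label{Ecurv}
\nabla_is=-Th_is,\qquad\varphi_{i\bar j}=\tfrac12w\,h_ih_{\bar j}+Th_{i\bar j}.
\end{equation}
The sections $\psi_\xi:=h_\xi s$ and $\psi_0:=h_zs$ extend smoothly over the cores; the second depends on the coordinate $z$.

Fix $x\in\M$, and restrict $E$ to $\{x\}\times\Sigma$. For a section $F=f\cd_z$ of $E\otimes{\rm T}^{1,0}\Sigma$, the quantities
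$$
|F|^2=\Omega|f|^2,\qquad|\bar\cd F|=|f_{\bar z}|,\qquad{\rm div}\,F:=\Omega^{-1}\nabla_z(\Omega f),\qquad\psi_0f
$$
do not depend on the coordinate. The last of them is a section of $E^2$. Given another section $q$ of $E^2$, define
$$
\mathcal{Q}(F,q):=\int_\Sigma\Big(|\bar\cd F|^2+\frac12|\psi_0f+q|^2+\kappa|F|^2\Big)\oS,\qquad\kappa:=\frac w4+\frac{T(T+\tau)+K_\Sigma}{2},
$$
where $K_\Sigma$ is the Gauss curvature of $\Sigma$. The function $\kappa$ is uniformly bounded, but it need not be positive.

\begin{lemma}\label{lem:Bochner}
$\displaystyle\mathcal{Q}(F,0)=\int_\Sigma\Big(|{\rm div}\,F|^2+\frac w4|F|^2\Big)\oS$.
\end{lemma}

\begin{proof}
Integrating by parts twice gives the Bochner--Kodaira identity
$$
\int_\Sigma|{\rm div}\,F|^2\,\oS=\int_\Sigma\left(|f_{\bar z}|^2+(\varphi-\log\Omega)_{z\bar z}|f|^2\right)\oS .
$$
By (\ref{Ecurv}) and (\ref{Taubes}), $(\varphi-\log\Omega)_{z\bar z}=\frac12|\psi_0|^2+\frac12\Omega\,(T(T+\tau)+K_\Sigma)$.
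\end{proof}

The proof uses only Taubes' equation, so it applies equally to the limits in Lemma~\ref{lem:v}. By density, the identity holds for all $F$ of class $W^{1,2}$.

We pair an $E$-valued form $b\,\dd\bar z$ with $F$ by $(b,F):=\int_\Sigma\ip{b,f}\,\oS$.

\begin{lemma}\label{lem:formula}
Let $\xi,\zeta$ be $(1,0)$ vectors at $x$, let $x(t)=x+t\xi$ in a standard chart, and put $q:=\psi_\xi\psi_\zeta$ and $b_1:=-T(a_\xi\psi_\zeta+a_\zeta\psi_\xi)$. There is a smooth $F$ such that
$$
\mathcal{R}(\xi,\zeta)\geq\mathcal{Q}(F,q)-2\,{\rm Re}\,(b_1,F)+\int_\Sigma Th_{t\bar t}\,|\psi_\zeta|^2\,\oS .
$$
\end{lemma}

\begin{proof}
Let $\zeta_1$ be a vector and $r_1$ a smooth function on $\Sigma$, both to be chosen. Put $\zeta(t):=\zeta+t\zeta_1$ in the chart, and let $r_0$ be the smooth function $h_\zeta-\eta^0_\zeta$ computed at $t=0$. Then
$$
\eta(t):=\eta^0_{\zeta(t)}+r_0+tr_1
$$
represents $\zeta(t)$ at $x(t)$. The section $\psi:=\eta s$ and the form $a\,\dd\bar z:=\eta_{\bar z}\dd\bar z$ are smooth, holomorphic in $t$, and satisfy $\psi_{\bar z}=as$. Write $\|(\psi,a)\|^2:=\int(\Omega|\psi|^2+4|a|^2)\dd^2z$. By Lemma~\ref{lem:min}, $\|(\psi,a)\|^2\geq H(\zeta(t))$, with equality at $t=0$. Hence, by (\ref{Rdef}),
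\begin{equation}\label{test}
\mathcal{R}(\xi,\zeta)\geq-\cd_t\cd_{\bar t}\|(\psi,a)\|^2\big|_{t=0}=\int_\Sigma\varphi_{t\bar t}|\psi_\zeta|^2\,\oS-\|(\dot\psi,\dot a)\|^2,
\end{equation}
where $(\dot\psi,\dot a):=(\nabla_t\psi,\cd_ta)|_{t=0}$.

We have $\cd_{\bar z}\nabla_t\psi=\nabla_t(as)-\varphi_{t\bar z}\psi$. By (\ref{Ecurv}), this reads
\begin{equation}\label{dbar}
\mathcal{B}(\dot\psi,\dot a):=\dot\psi_{\bar z}-\dot as=b,\qquad b:=-\tfrac12\ip{\psi_\xi,\psi_0}\psi_\zeta+b_1 .
\end{equation}
We claim that every smooth solution of (\ref{dbar}) arises from some choice of $\zeta_1,r_1$. Passing from $(0,0)$ to $(\zeta_1,r_1)$ adds $(\eta's,\eta'_{\bar z})$ to $(\dot\psi,\dot a)$, where $\eta'=\eta^0_{\zeta_1}+r_1$ is an arbitrary representative of an arbitrary vector. Conversely, let $\mathcal{B}(\psi',a')=0$. On each disk solve $r_{\bar z}=a'$. Then $\psi'/s-r$ is meromorphic, with poles bounded by the zeros of $PQ$. As $P$ and $Q$ are coprime, the sum of its principal parts has the form $\dot P/P-\dot Q/Q$. So $\psi'/s$ represents a vector, which proves the claim.

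The formal adjoint of $\mathcal{B}$ is $\mathcal{B}^*F=(-{\rm div}\,F,-\frac14\Omega\ip{f,s})$, and $\|\mathcal{B}^*F\|^2=\mathcal{Q}(F,0)$ by Lemma~\ref{lem:Bochner}. The operator $\mathcal{BB}^*$ is elliptic and formally self-adjoint. It is injective because $w>0$ almost everywhere. So there is a smooth $F$ with $\mathcal{BB}^*F=b$, and we choose $(\dot\psi,\dot a)=\mathcal{B}^*F$. Then $\|\mathcal{B}^*F\|^2=(b,F)$, whence
\begin{align*}
-\|(\dot\psi,\dot a)\|^2&=\mathcal{Q}(F,0)-2\,{\rm Re}\,(b,F)\\
&=\mathcal{Q}(F,0)+{\rm Re}\int_\Sigma\ip{q,\psi_0f}\,\oS-2\,{\rm Re}\,(b_1,F).
\end{align*}
By (\ref{Ecurv}), $\varphi_{t\bar t}|\psi_\zeta|^2=\frac12|q|^2+Th_{t\bar t}|\psi_\zeta|^2$. Substituting in (\ref{test}) completes the square in $\mathcal{Q}(F,q)$.
\end{proof}

The next lemma is the main step. Although $\kappa$ may be negative and $q$ may be very large in $L^2$, the form $\mathcal{Q}$ is coercive up to a much weaker norm of $q$. Let $d(p,p')$ denote distance on $\Sigma$, and for a function $y\geq0$ put
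$$
Iy(p):=\int_\Sigma\frac{y(p')}{d(p,p')}\,\oS(p').
$$

\begin{lemma}\label{lem:coercive}
For all $x\in\M$ and all smooth $F$ and $q$,
$$
\mathcal{Q}(F,q)\geq c\|F\|^2_{L^2}-C\big\|I|q|\big\|_{L^2}^2 .
$$
\end{lemma}

\begin{proof}
If not, there are $x_j\in\M$ and $F_j,q_j$ with
$$
\|F_j\|_{L^2}=1,\qquad\mathcal{Q}(F_j,q_j)+j\big\|I|q_j|\big\|^2_{L^2}<1/j .
$$
Since $\kappa$ is bounded, the functions
$$
Y_j:=|\bar\cd F_j|+|\psi_0f_j+q_j|+|F_j|
$$
are bounded in $L^2$, and $I|q_j|\to0$ in $L^2$. In particular $|q_j|\to0$ in $L^1$. After passing to a subsequence, $x_j\to x\in\Mb$ and $h_j\to h$ as in Lemma~\ref{lem:v}. We work in the standard chart about $x$, and let $Z\subset\Sigma$ be the set of centres of its disks.

We first show that $|F_j|^2$ does not concentrate at $Z$. Drop the index $j$ for the moment. On a disk, the holomorphic frame $s/PQ$ has length comparable to $1/N$, by (\ref{w}). The coefficient of $\psi_0$ in this frame is $W_0+\tilde v_zPQ$, so
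$$
|W_0|/N\leq C(|\psi_0|+1).
$$
Let $\hat f$ be the coefficient of $f$, and consider the $\CC^4$-valued function $U:=\hat f\,\gamma\otimes\gamma$. By (\ref{gamma}), $|U|=|\hat f|/N\asymp|F|$ and
$$
|U_{\bar z}|\leq\frac{|\hat f_{\bar z}|}{N}+\frac{2|\hat f||W_0|}{N^2}\leq C\left(|\bar\cd F|+|\psi_0f|+|F|\right)\leq C(Y+|q|).
$$
The Cauchy--Pompeiu formula for $\chi(|z|)U$ now gives
$$
|F_j|\leq C\left(IY_j+I|q_j|\right)\qquad\text{on }\{|z|<1\}.
$$
The operator $I$ is bounded from $L^2$ to $L^4$, by Young's inequality. Hence, for $0<\delta<1$,
\begin{equation}\label{noconc}
\limsup_{j\to\infty}\int_{|z|<\delta}|F_j|^2\,\oS\leq C\delta .
\end{equation}

On any compact subset of $\Sigma\setminus Z$, the section $s$ trivialises $E$ for large $j$. There $w_j$, $\kappa_j$ and $\dd h_j$ converge uniformly, and $w_j$ is bounded below. The vector fields $F_j/s$ and their $\bar\cd$-derivatives are thus bounded in $L^2_{\rm loc}(\Sigma\setminus Z)$. So a subsequence converges weakly in $W^{1,2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Write the limit as $F/s$, where $E$ and $s$ now belong to the limiting solution $h$. By (\ref{noconc}),
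$$
\|F\|_{L^2}=1,\qquad\int_\Sigma\kappa_j|F_j|^2\,\oS\to\int_\Sigma\kappa|F|^2\,\oS .
$$
The functions $(\psi_0f_j+q_j)/s^2$ converge to $\psi_0f/s^2$ in $L^1_{\rm loc}(\Sigma\setminus Z)$. Lower semicontinuity of the two nonnegative terms in $\mathcal{Q}$ therefore gives $\mathcal{Q}(F,0)\leq0$, the integral being taken over $\Sigma\setminus Z$.

In particular $F$ and $\bar\cd F$ are square integrable on $\Sigma\setminus Z$. The cutoffs $\chi(|z|/\delta)$ have gradients bounded in $L^2$ and shrinking supports, so $\int|F||\dd\chi(|z|/\delta)|\,\oS\to0$ as $\delta\to0$. It follows that the distribution $\bar\cd F$ on $\Sigma$ has no part supported on $Z$. By elliptic regularity, $F\in W^{1,2}(\Sigma)$. Lemma~\ref{lem:Bochner} now forces $w|F|^2=0$, which contradicts $\|F\|_{L^2}=1$.
\end{proof}

It remains to estimate the three error terms.

\begin{lemma}\label{lem:errors}
In Lemma~\ref{lem:formula}, suppose that $H(\xi)=H(\zeta)=1$. Then
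$$
\big\|I|q|\big\|_{L^2}^2\leq CL,\qquad\|b_1\|_{L^2}^2\leq CL,\qquad\sup_\Sigma|h_{t\bar t}|\leq CL .
$$
\end{lemma}

\begin{proof}
Let $y$ be either $|q|$ or $|\psi_\xi|^2$. Then $\int y\,\oS\leq1$ by (\ref{H}), and $y\leq Ce^L$ by Corollary~\ref{cor:sup}. Splitting the domain at distance $e^{-L}$ from $p$, we obtain
\begin{equation}\label{logest}
\int_\Sigma\left(1+|\log d(p,p')|\right)y(p')\,\oS(p')\leq CL\qquad\text{for all }p\in\Sigma .
\end{equation}
The kernel of $I^2$ is at most $C(1+|\log d|)$, and $\|I|q|\|^2_{L^2}=\int|q|\,I^2|q|\,\oS$. This proves the first bound.

By (\ref{lin}), $|\cd_za_\xi|\leq C|\psi_\xi|$. The Cauchy--Pompeiu formula with a cutoff gives $|a_\xi|\leq C(1+I|\psi_\xi|)$. Splitting the domain as before, and using the Cauchy--Schwarz inequality on the outer part,
$$
I|\psi_\xi|\leq CL^{1/2}\|\psi_\xi\|_{L^2}+Ce^{-L}\sup|\psi_\xi|\leq CL^{1/2}.
$$
The same holds for $\zeta$, and the second bound follows.

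Differentiating (\ref{Taubes}) twice gives $(w-\Delta)h_{t\bar t}=T|\psi_\xi|^2$, an identity between smooth functions on $\Sigma$. Write $h_{t\bar t}=y_1+y_2$, where $(1-\Delta)y_1=T|\psi_\xi|^2$. The Green function of $1-\Delta$ is at most $C(1+|\log d|)$, so $|y_1|\leq CL$ by (\ref{logest}). The remainder satisfies $(w-\Delta)y_2=(1-w)y_1$. In a standard chart $w\geq c$ on a fixed open subset of $\Sigma$, so by Poincar\'e's inequality the lowest eigenvalue of $w-\Delta$ has a uniform positive lower bound. Hence $y_2$, and then $\Delta y_2$, has $L^2$ norm at most $CL$. The embedding $W^{2,2}\subset C^0$ gives $|y_2|\leq CL$.
\end{proof}

For unit vectors $\xi$ and $\zeta$, Lemmas~\ref{lem:formula}, \ref{lem:coercive} and \ref{lem:errors} together yield
$$
\mathcal{R}(\xi,\zeta)\geq c\|F\|^2_{L^2}-CL^{1/2}\|F\|_{L^2}-CL\geq-CL .
$$
Theorem~\ref{thm:bisec} is proved.

\subsection{The total scalar curvature of $\M$}

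\begin{theorem}\label{thm:scal}
Under the assumption (\ref{Bradlow}), the scalar curvature of $g_{L^2}$ is absolutely integrable, and
\begin{equation}\label{coh}
\int_\M\Sc\;\frac{\omega^n}{n!}=\frac{4\pi}{(n-1)!}\int_{\Mb}c_1(\Mb)\,[\omega_0]^{n-1}.
\end{equation}
This number equals the right-hand side of (\ref{scal}).
\end{theorem}

Let $\Psi:=\log(\omega^n/\hat\omega^n)$, so that ${\rm Ric}(\omega)={\rm Ric}(\hat\omega)-\ddb\Psi$ on $\M$. By Theorem~\ref{thm:model},
\begin{equation}\label{Psi}
|\Psi|\leq CL\ \text{ on }\M,\qquad|\Psi|\leq C_K(1+\log L)\ \text{ on }K\cap\M,
\end{equation}
for every compact $K\subset\Mb\setminus D'$. The functions $\chi_\ell:=\chi(L/\ell)$ have compact support in $\M$, and increase to $1$ as $\ell\to\infty$. We must show that $\Psi$ leaves no boundary term.

\begin{lemma}\label{lem:boundary}
$\displaystyle\lim_{\ell\to\infty}\int_\M\chi_\ell\,\ddb\Psi\wedge\omega^{n-1}=0$.
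\end{lemma}

\begin{proof}
We may assume that $D\neq\emptyset$. By the Poincar\'e--Lelong formula, $\ddb L=\Theta-2\pi[D]$ on $\Mb$, where $\Theta$ is smooth and $[D]$ is the current of integration. After integration by parts, the integral in question is
\begin{equation}\label{two}
\int_\M\frac{\Psi}{\ell}\,\chi'(L/\ell)\,\Theta\wedge\omega^{n-1}+\int_\M\frac{\Psi}{\ell^2}\,\chi''(L/\ell)\,\ii\cd L\wedge\bar\cd L\wedge\omega^{n-1}.
\end{equation}
Both integrands are supported in $\{\ell\leq L\leq2\ell\}$. By (\ref{Psi}), the first term is at most $C$ times the mass of this set for the finite measure $\hat\omega\wedge\omega^{n-1}$, so it tends to zero.

For the second term, choose a smooth convex function $\vartheta$ with $\vartheta(y)=-y$ for $y\leq\frac12$, with $\vartheta''>0$ on $[1,2]$, and constant on $[3,\infty)$. The functions $\ell\vartheta(L/\ell)$ are smooth on $\Mb$ and bounded in modulus by $L$. They converge to $-L$ pointwise on $\M$, hence in $L^1$. Moreover
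$$
\ddb\left(\ell\vartheta(L/\ell)\right)=\ell^{-1}\vartheta''(L/\ell)\,\ii\cd L\wedge\bar\cd L+\vartheta'(L/\ell)\,\Theta\geq-C\hat\omega .
$$
We apply Proposition~\ref{prop:BT}(i) to these forms plus $C\hat\omega$. Since $\vartheta'(L/\ell)\to-1$ boundedly on $\M$, and $\hat\omega\wedge\omega^{n-1}$ gives no mass to $D$, we obtain weak convergence of positive measures on $\Mb$:
$$
\nu_\ell:=\ell^{-1}\vartheta''(L/\ell)\,\ii\cd L\wedge\bar\cd L\wedge\omega^{n-1}\ \longrightarrow\ \nu:=2\pi[D]\wedge\omega^{n-1}.
$$

We claim that $\nu(D')=0$. The map
$$
\iota:\Sigma\times\Sym^{k_+-1}(\Sigma)\times\Sym^{k_--1}(\Sigma)\to\Mb,\qquad(p,y_+,y_-)\mapsto(y_++p,\,y_-+p),
$$
has image $D$ and is injective over $D\setminus D'$. Hence $[D]\wedge\omega^{n-1}=\iota_*((\iota^*\omega)^{n-1})$. Indeed, this is clear for smooth local potentials, and it passes to continuous ones by mollification and Proposition~\ref{prop:BT}(i). As $\iota^{-1}(D')$ is a proper analytic subset, the claim follows from Proposition~\ref{prop:BT}(ii).

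Given $\delta>0$, choose a continuous $\phi:\Mb\to[0,1]$, equal to $1$ near $D'$, with $\int\phi\,\dd\nu<\delta$. Let $K$ be the support of $1-\phi$. Since $|\chi''|\leq C\vartheta''$, (\ref{Psi}) bounds the modulus of the second term of (\ref{two}) by
$$
C\int\phi\,\dd\nu_\ell+C\,C_K\,\frac{1+\log2\ell}{\ell}\,\nu_\ell(\Mb).
$$
Its upper limit is at most $C\delta$, with $C$ independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scal}]
On $\M$ we have $\Sc\;\omega^n=2n\,{\rm Ric}(\omega)\wedge\omega^{n-1}$. The smooth form ${\rm Ric}(\hat\omega)$ represents $2\pi c_1(\Mb)$. By Lemma~\ref{lem:boundary} and Proposition~\ref{prop:BT}, the integrals $\int\chi_\ell\,\Sc\;\omega^n/n!$ therefore converge to the right-hand side of (\ref{coh}).

The function $-L$ is quasi-plurisubharmonic, so $L$ is integrable with respect to $\omega^n$. By Theorem~\ref{thm:bisec}, $\Sc+CL\geq0$. Monotone convergence, applied to $\chi_\ell(\Sc+CL)$, shows that $\Sc$ is integrable and that (\ref{coh}) holds.

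Finally we evaluate $4\pi\int c_1(\Mb)\exp[\omega_0]$ using (\ref{c1}). Inserting $\eta_\pm$ in (\ref{expo}) gives $\cd_\pm\mathcal{P}^g\Pi$. Since $\sigma_i^\pm e_ie_{i+g}=\sigma_i^+\sigma_i^-$, inserting $\sigma_i^\pm$ gives $\cd_\pm(1+4\pi^2\cd_\mp)\mathcal{P}^{g-1}\Pi$. Summing these contributions produces (\ref{scal}).
\end{proof}

For a single pair, the total scalar curvature is $32\pi^2(1-g)(V+2\pi g)$, whatever the value of $\tau$.

The class (\ref{class}) is the strong coupling limit of the K\"ahler classes used in the proof of \cite[Theorem 6.5]{RS}. So (\ref{coh}) is the limit of the total scalar curvatures of the linear models, as Rom\~ao and Speight predicted. The expanded sum printed in that theorem (in the version dated 20 April 2020) does not evaluate this intersection number correctly. For $g=0$, for example, it has a factor $k_\pm$ where $c_1(\PP^{k_\pm})$ gives $k_\pm+1$. In their Conjecture 6.6 it should be replaced by (\ref{scal}).

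\end{document}
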